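\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\title[Ranks of powers and complex space forms]{Ranks of powers and common submanifolds of complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} We determine, for every $k$, which pairs of finite-dimensional complex space forms
share a K\"ahler submanifold of dimension $k$. They do so exactly when they share a complex space form of that dimension.
This result completes the solution of a problem of Umehara. The proof rests on a sharp inequality for Hermitian functions of arbitrary signature:
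if the complex Hessian of $\log K$ has rank $k$, then $K^r$ has rank at least $\binom{k+r}{r}$.
We obtain the inequality from the Bernstein--Sato equation. As applications we bound the denominator of the Einstein constant
of a projective submanifold, and we prove the independence of certain derivatives of powers of forms.

\medskip

\noindent
{\bf AMS Classification Numbers}: 53B35, 32Q40, 32H02, 14F10.
\end{abstract}

\section{Introduction}

Two K\"ahler manifolds are called {\it relatives} if some K\"ahler manifold of positive dimension admits holomorphic isometric immersions into both.
They are {\it $k$-relatives} if that manifold can be taken of dimension $k$. See [DiL] and [Mo] for the terminology.
In this paper we decide when two complex space forms are $k$-relatives. We first explain why the question concerns powers.

Following Calabi [C], let ${\bf F}(n,b)$ denote the complete simply connected space form of finite dimension $n$ whose metric has the local potential
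$$ \frac{1}{b} \log (1 + b||z||^2). \eqno (1) $$
We read (1) as $||z||^2$ when $b=0$. Thus ${\bf F}(n,b)$ is a projective space, a Euclidean space, or a ball, according to the sign of $b$.
For nonzero $a$ and $b$, a common submanifold of ${\bf F}(m,a)$ and ${\bf F}(n,b)$ amounts locally to holomorphic immersions $f$ and $g$, vanishing at $0$, with
$$ \frac{1}{a} \log (1 + a||f(z)||^2) = \frac{1}{b} \log (1 + b||g(z)||^2). \eqno (2) $$
Suppose that $a/b=p/q$ in lowest terms, with $p$ and $q$ positive. The functions inside the logarithms are then the powers $K^p$ and $K^q$ of a single function $K$.
The dimensions $m$ and $n$ bound the ranks of these powers from above. We need bounds from below.
The difficulty is that $K$ can be indefinite, and hence terms can cancel in its powers.

Theorem 4.2 limits the cancellation. If the complex Hessian of $\log K$ has rank $k$, then the rank of $K^r$ is at least that of $(1+|z_1|^2+\dots+|z_k|^2)^r$.
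It follows from Theorem 4.1, which states that the $r$-th power of a nondegenerate polynomial kernel $K(z,w)$ satisfies no linear differential equation in $z$
of order at most $r$ with coefficients independent of $w$.

Theorem 6.1 is the classification. Space forms with different curvatures can be relatives only if both are projective.
In that case ${\bf F}(m,a)$ and ${\bf F}(n,b)$ are $k$-relatives if and only if $a/b$ is a rational number $p/q$, in lowest terms, and
$$ m + 1 \ge \binom{k+p}{p}, \qquad n + 1 \ge \binom{k+q}{q}. \eqno (3) $$
For $k=1$ the conditions are simply $m \ge p$ and $n \ge q$. Theorem 6.2 shows that, when equality holds in either part of (3),
the Veronese mappings give the only examples.

Here is what was known. Calabi [C] determined when one space form can be immersed in another.
Umehara [U1] posed the question of common submanifolds and proved that space forms of different types are never relatives.
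Much later work proves that various pairs of manifolds are not relatives; see [DiL], [Mo], [HY], [ZJ], and Chapter 6 of [LZ].

The closest work is by Cheng, Di Scala, and Yuan [CDY], who considered two space forms of the same type.
They proved that $a/b$ must be rational. For projective spaces and $k=1$ they gave, in our notation, the necessary conditions
$$ p+1 \le \binom{m+q}{q}, \qquad q+1 \le \binom{n+p}{p}, \eqno (4) $$
and they showed that it suffices for $m+n+1$ to exceed both binomial coefficients in (4).
They also showed that neither criterion is sharp. Their results leave even the case $m=n=2$ undecided; there they exclude
the ratios with $1<p<q$ and $p(p+3) < 4q+2$. By (3), two projective planes are relatives exactly when $a/b$ is $\frac12$, $1$, or $2$.

We use the theorem of Umehara and the rationality theorem of [CDY]; they are stated in Section 5.
The sufficiency of (3) is immediate from Calabi's examples, and our contribution is the necessity.
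Its proof relies on theorems of Bernstein, Kashiwara, and Ginsburg about differential operators, which are stated in Section 3.

\section{Kernels of finite rank}

By a {\it kernel} we mean a holomorphic function $K(z,w)$, not identically zero, on a product $U \times U'$ of connected complex manifolds.
Real-analytic functions of finite rank were studied systematically by Umehara [U2].

\begin{definition} Let $K$ be a kernel.
\begin{itemize}
\item Its {\it rank}, written ${\rm rk}(K)$, is the dimension of the span of the functions $K(\cdot,w)$.
\item Its {\it Hessian rank}, written ${\rm h}(K)$, is the largest rank attained, where $K \ne 0$, by the matrix
$\left( \partial^2 \log K / \partial z_i \partial w_j \right)$.
\item $K$ is {\it nondegenerate} if $\dim U = \dim U' = {\rm h}(K) \ge 1$.
\item $K$ is {\it Hermitian} if $U'$ is the complex conjugate of $U$ and $K(z,{\overline z})$ is real.
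\end{itemize}
\end{definition}

Neither rank changes when we shrink $U$ and $U'$, or when we multiply $K$ by a nonzero function of $w$ alone.
The Hessian defines a bilinear form on $T_zU \times T_wU'$ which does not depend on coordinates.

If ${\rm rk}(K)=N$ is finite, then
$$ K(z,w) = \sum_{i=1}^N \varphi_i(z) \psi_i(w) = \varphi(z) \cdot \psi(w), \eqno (5) $$
where the $\varphi_i$ are linearly independent holomorphic functions, and so are the $\psi_i$.
Let $X_K$ and $Y_K$ be the Zariski closures in ${\bf C}^N$ of $\varphi(U)$ and $\psi(U')$.
Each is irreducible and spans ${\bf C}^N$. By Zariski density, the rank of $K^r$ equals the rank of $(x \cdot y)^r$ on $X_K \times Y_K$.

When $K$ is Hermitian we may take $\psi_i(w) = \epsilon_i \overline{\varphi_i({\overline w})}$, with $\epsilon_i = \pm 1$.
Put $x^* = (\epsilon_i {\overline x_i})$. Then $x \mapsto x^*$ maps $X_K$ onto $Y_K$.

\begin{proposition} Let $p$ and $q$ be relatively prime positive integers. If $K^p$ and $K^q$ have finite rank, then so does $K$.
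\end{proposition}

\begin{proof} Fix a point of $U \times U'$. Let ${\mathcal M}$ and ${\mathcal M}'$ be the fields of meromorphic germs there in $z$ and in $w$.
The ring ${\mathcal R} = {\mathcal M} \otimes_{\bf C} {\mathcal M}'$ embeds in the field of meromorphic germs in $(z,w)$.

Every finitely generated subalgebra of ${\mathcal M}$ or ${\mathcal M}'$ becomes the coordinate ring of a smooth affine variety after we invert one element.
Hence ${\mathcal R}$ is a directed union of coordinate rings of products of smooth irreducible affine varieties.
These rings are integrally closed, and therefore so is ${\mathcal R}$.

Choose integers $\mu,\nu$ with $\mu p+\nu q=1$. Then $K = (K^p)^\mu (K^q)^\nu$ lies in the field of fractions of ${\mathcal R}$.
Since $K^p \in {\mathcal R}$, we conclude that $K \in {\mathcal R}$.
\end{proof}

Positivity, unlike finiteness of rank, does not pass from the powers to $K$.
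Examples of the following kind appear in [DV].

\begin{example} Put $t=zw$ and $K = 1 + 4t - \epsilon t^2 + 4t^3 + t^4$.
When $\epsilon = 0$, all $9$ coefficients of $K^2$ and all $13$ coefficients of $K^3$ are positive. They remain so for small positive $\epsilon$.
By (2), the potential $\log K(z,{\overline z})$ then defines a common curve in ${\bf F}(8,2)$ and ${\bf F}(12,3)$.
Yet $K$ has a negative coefficient.
\end{example}

\section{Differential operators}

Let $Z$ be a smooth irreducible affine variety over ${\bf C}$. We write ${\bf C}[Z]$ for its coordinate ring
and ${\mathcal D}(Z)$ for its ring of algebraic differential operators. This ring is a Noetherian domain.
A finitely generated ${\mathcal D}(Z)$-module has a {\it characteristic variety} in $T^*Z$.
For a module with one generator, it is the common zero set of the principal symbols of the operators annihilating that generator.
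See [Bj] for this background.

Let $K \in {\bf C}[Z]$ be nonzero. We need two known theorems.
The existence statement in the first is due to Bernstein [B] (see [Bj] for general $Z$), and the statement about the roots is due to Kashiwara [K].
The second is the set-theoretic form of Theorem 3.2 of [G], applied to the structure sheaf.

\begin{theorem}[Bernstein, Kashiwara] There are an operator $Q(s) \in {\mathcal D}(Z)[s]$ and a nonzero polynomial $\beta(s)$,
all of whose roots are negative rational numbers, such that
$$ Q(s) K^{s+1} = \beta(s) K^s. \eqno (6) $$
\end{theorem}

By (6), the ${\mathcal D}(Z)$-module ${\bf C}[Z][1/K]$ is generated by $K^{-l}$ for each sufficiently large integer $l$.

\begin{theorem}[Ginsburg] The characteristic variety of ${\bf C}[Z][1/K]$ consists of all limits in $T^*Z$ of sequences of covectors
$s_j \, d \log K (x_j)$, where $K(x_j) \ne 0$ and $s_j \to 0$.
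\end{theorem}

For the rest of this section $Z = X \times Y$, where $X$ and $Y$ are smooth irreducible affine varieties.
Operators in ${\mathcal D}(X)$ act in the variable $z \in X$, and their coefficients do not depend on $w \in Y$.
The first lemma passes from an equation of low order for a positive power to equations, of uncontrolled order, for the negative powers.
It uses the comparison of the modules generated by the $K^{s-j}$, a device familiar from [K] and [G].

\begin{lemma} Let $r \ge 1$. Suppose that $PK^r=0$ for some nonzero $P \in {\mathcal D}(X)$ of order at most $r$.
Then for each $l \ge 0$ there is a nonzero $P_l \in {\mathcal D}(X)$ with $P_l K^{-l} = 0$.
\end{lemma}

\begin{proof} Call an element of a ${\mathcal D}(Z)$-module {\it torsion} if a nonzero operator in ${\mathcal D}(X)$ annihilates it.
A Noetherian domain satisfies the Ore condition, so the torsion elements form a ${\mathcal D}(X)$-submodule.
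They are also preserved by ${\mathcal D}(Y)$, which commutes with ${\mathcal D}(X)$. Hence they form a ${\mathcal D}(Z)$-submodule.
Submodules, quotients, and extensions of torsion modules are torsion.

Put $u=s-r$, and let $A$ be the ring of rational functions of $s$ without a pole at $r$.
Consider the module $M = \left( A \otimes {\bf C}[Z][1/K] \right) K^s$. Multiplication by $u$ is injective on $M$.
Let $N_j$ be the submodule generated by $K^{s-j}$ over $A \otimes {\mathcal D}(Z)$. By (6),
$$ \beta(s-j-1) N_{j+1} \subset N_j \subset N_{j+1}. \eqno (7) $$
For $0 \le j < r$ the number $r-j-1$ is not negative, and hence $\beta(s-j-1)$ is a unit in $A$. Therefore $N_r = N_0$.
For arbitrary $j$, the polynomial $\beta(s-j-1)$ is a unit times a power of $u$.
Thus for each $j \ge 0$ there is an $e$ with $u^e N_j \subset N_0$.

Since $P$ has order at most $r$, we can write $PK^s = c(s) K^{s-r}$ with $c(s) \in {\bf C}[Z][s]$. The hypothesis says that $c(r)=0$. Hence
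$$ PK^s \in uN_r = uN_0. \eqno (8) $$
The class of $K^s$ generates $N_0/uN_0$ over ${\mathcal D}(Z)$. By (8) this module is torsion.
It follows that $N_0/u^eN_0$ is torsion for every $e$.

Now fix $j$ and choose $e$ with $u^eN_j \subset N_0$. The module $N_j/uN_j$ is isomorphic to $u^eN_j/u^{e+1}N_j$.
The latter is a quotient of $u^eN_j/u^{e+1}N_0$, which is a submodule of $N_0/u^{e+1}N_0$. Hence $N_j/uN_j$ is torsion.

Setting $s=r$ defines a ${\mathcal D}(Z)$-linear map from $N_j/uN_j$ to ${\bf C}[Z][1/K]$ whose image contains $K^{r-j}$. Take $j=r+l$.
\end{proof}

The second lemma shows that no such equations exist when $K$ is nondegenerate.
A related link between dominance of a gradient map and the topology of a hypersurface complement appears in [DP].

\begin{lemma} Suppose that $K \in {\bf C}[X \times Y]$ is nondegenerate.
For all sufficiently large $l$, no nonzero operator in ${\mathcal D}(X)$ annihilates $K^{-l}$.
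\end{lemma}

\begin{proof} Let $k = \dim X = \dim Y$, and let $\widehat Y$ be a smooth projective variety containing $Y$ as a dense open set.
The conclusion is unaffected if we replace $Y$ by another affine open subset of $\widehat Y$,
and multiply $K$ by a nonzero rational function of $w$ which makes it regular there.
After such a change we will show that the characteristic variety of ${\bf C}[Z][1/K]$ projects onto a subset of $T^*X$ with nonempty interior.
The lemma follows from this claim. Indeed, if $P \in {\mathcal D}(X)$ annihilates the generator $K^{-l}$,
then the principal symbol of $P$ vanishes on that subset, and hence $P=0$.

Write $(z,\xi)$ for points of $T^*X$. By nondegeneracy, the rational map
$$ (z,w,s) \mapsto (z, \, s\, d_z \log K(z,w), \, s) $$
from $X \times \widehat Y \times {\bf C}$ to $T^*X \times {\bf C}$ is dominant and generically finite.
Let $W$ be the normalization of the closure of its graph. Since $\widehat Y$ is projective, $W \to T^*X \times {\bf C}$ is proper and surjective.
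Some prime divisor of $W$ therefore maps onto $\{s=0\}$.
Near a general point of this divisor, $W$ is smooth and has holomorphic coordinates $(z,\xi,t)$ with $s=t^c$ for some $c \ge 1$.
We obtain a holomorphic map $w=w(z,\xi,t)$ into $\widehat Y$, of generic rank $k$, such that
$$ t^c \, d_z \log K(z,w) = \xi \eqno (9) $$
on a dense open set. We may move the base point within $\{t=0\}$ and shrink its neighborhood as needed.

Replace $Y$ by an affine neighborhood of the image of the base point, and modify $K$ as above. Equation (9) is unchanged.
Let $w_1,\dots,w_k$ be local coordinates on $Y$. Define meromorphic functions $\eta_i = t^c \, \partial \log K / \partial w_i$ of $(z,\xi,t)$.
We claim that they are holomorphic near some point of $\{t=0\}$. By (9),
$$ \theta := \sum_{i=1}^k \eta_i \, dw_i = t^c \, d \log K(z,w(z,\xi,t)) - \sum_{i=1}^k \xi_i \, dz_i. \eqno (10) $$
We may assume that $K(z,w(z,\xi,t))$ is a power of $t$ times a function without zeros.
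The first term on the right of (10) is then holomorphic, and its pullback to $\{t=0\}$ vanishes.
Thus $\theta$ is holomorphic, and its pullback to $\{t=0\}$ is $-\sum \xi_i \, dz_i$.

On a dense open set, the kernel of $dw$ is an integrable subbundle $E$ of rank $k+1$.
A meromorphic map to a Grassmannian is holomorphic off a set of codimension two.
Hence we may assume that $E$ extends to a subbundle over our whole neighborhood.
By continuity $E$ is integrable, and both $dw$ and $\theta$ vanish on it.

Suppose that $E$ were tangent to $\{t=0\}$ at every point. A leaf inside $\{t=0\}$ would be a submanifold of $T^*X$,
of dimension $k+1$, on which $\sum \xi_i \, dz_i$ vanishes. It would be isotropic for the symplectic form, which is impossible in dimension greater than $k$.

Thus $E$ is transverse to $\{t=0\}$ at some point. All nearby leaves meet $\{t=0\}$, and $w$ is constant on leaves.
The restriction of $w$ to $\{t=0\}$ therefore has an image with interior, and so it has rank $k$ somewhere.
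Near such a point $dw_1,\dots,dw_k$ are pointwise independent. Since $\theta$ is holomorphic, so are the $\eta_i$.

At general points with $t \ne 0$, the covector $(\xi,\eta)$ at $(z,w)$ equals $t^c \, d \log K$. Let $t$ tend to $0$.
By Theorem 3.2 the limit lies in the characteristic variety. Since $(z,\xi)$ ranges over an open set, the claim follows.
\end{proof}

\section{Ranks of powers}

The space of $r$-jets of functions of $k$ variables has dimension $\binom{k+r}{r}$.

\begin{theorem} Let $X$ and $Y$ be smooth irreducible affine varieties of dimension $k$, let $K \in {\bf C}[X \times Y]$ be nondegenerate,
and let $r \ge 1$. Then:
\begin{itemize}
\item No nonzero operator in ${\mathcal D}(X)$ of order at most $r$ annihilates $K^r$.
\item At a general point of $X$, the $r$-jets of the functions $K(\cdot,w)^r$ span the space of all $r$-jets.
\item ${\rm rk}(K^r) \ge \binom{k+r}{r}$, and equality implies that ${\rm rk}(K)=k+1$.
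\end{itemize}
\end{theorem}

\begin{proof} The first statement follows by combining Lemmas 3.1 and 3.2.

Shrink $X$ so that it has \'etale coordinates $z_1,\dots,z_k$. Let $V$ be the span of the $K(\cdot,w)^r$, with basis $(v_i)$.
If the second statement failed, then the rows of the matrix $(\partial^\alpha v_i)$, indexed by $|\alpha| \le r$,
would be dependent over the function field of $X$. Clearing denominators would contradict the first statement.
The inequality in the third statement follows from the second.

Suppose that equality holds. After shrinking $X$, we may assume that an element of $V$ is determined by its $r$-jet at any one point of $X$.
Write $K$ as in (5), and let $T \subset {\bf P}^{N-1}$ be the closure of the image of $[\psi]$.
Then $T$ is irreducible, spans ${\bf P}^{N-1}$, and has dimension $k$ by nondegeneracy.
For $y \ne 0$ in the cone over $T$ put $K_y = \varphi \cdot y$. Then $K_y \ne 0$ and $K_y^r \in V$. For $x \in X$ define a linear map by
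$$ \pi_x(y) = (K_y(x), dK_y(x)) \in {\bf C}^{k+1}. $$
If $K_y(x)=0$, then the $r$-jet of $K_y^r$ at $x$ is the $r$-th power of the linear form $dK_y(x)$. There are two consequences.

First, $dK_y(x) \ne 0$ whenever $K_y(x)=0$. Hence $\pi_x$ induces a finite morphism $T \to {\bf P}^k$, whose degree is the degree of $T$.
Second, this morphism is injective on the set $H_x = \{ [y] \in T : K_y(x)=0 \}$, because there $\pi_x(y)=\pi_x(y')$ implies $K_y^r = K_{y'}^r$.
Note that $H_x$ is the full preimage of a hyperplane.

Let $D$ be an irreducible component of the hypersurface $K_y(x)=0$ in $X \times T$.
It contains no set $X \times \{[y]\}$ and no set $\{x\} \times T$, and hence it dominates both factors.
At a general point $(x,[y])$ of $D$, the variety $T$ is smooth and $D \to X$ is a submersion.
Since the defining function has nonzero differential there, its differential in the $T$-direction cannot vanish.
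Thus $H_x$ is smooth and cut out transversely near $[y]$.

The injective map $\pi_x|_{H_x}$ is an immersion at some nearby point. There $\pi_x$ is locally biholomorphic,
and the fiber through this point contains no other point. A finite morphism with such a fiber has degree one. Thus $T$ is linear and $N=k+1$.
\end{proof}

For $K = 1 + z \cdot w$ equality holds, and every derivative in $z$ of order $r+1$ annihilates $K^r$. Hence Theorem 4.1 is sharp.
We next remove the algebraic hypothesis from the inequality.

\begin{theorem} Let $K$ be a kernel of finite rank with ${\rm h}(K) \ge k \ge 1$. For every positive integer $r$,
$$ {\rm rk}(K^r) \ge \binom{k+r}{r}. \eqno (11) $$
\end{theorem}

\begin{proof} At a general point $(z,w)$, the kernel is nonzero, its Hessian has rank at least $k$,
and $x=\varphi(z)$ and $y=\psi(w)$ are smooth points of $X_K$ and $Y_K$.
The Hessian of $\log K$ is the pullback of that of $\log (x \cdot y)$. The latter form is therefore nondegenerate on the product of
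some $k$-dimensional subspaces of $T_xX_K$ and $T_yY_K$.

Transverse affine-linear sections give smooth irreducible affine varieties $X \subset X_K$ and $Y \subset Y_K$, locally closed, with these tangent spaces.
Restriction to $X \times Y$ cannot increase the rank of $(x \cdot y)^r$. Now apply Theorem 4.1.
\end{proof}

In particular, (11) holds for every Hermitian polynomial whose logarithm has a complex Hessian of rank $k$ at some point, whatever its signature.
Theorem 4.1 also has a consequence for ordinary polynomials. See [FJM] for related results on the derivatives of powers.

\begin{corollary} Let $P$ be a homogeneous polynomial of degree $d \ge 2$ on ${\bf C}^k$ whose Hessian determinant is not identically zero.
Then the derivatives $\partial^\alpha (P^r)$, for $|\alpha| \le r$, are linearly independent.
\end{corollary}

\begin{proof} Euler's identity shows that the Hessian determinant of $\log P$ is that of $P$ divided by $(1-d)P^k$.
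Hence $K(z,w)=P(z+w)$ is nondegenerate. A linear relation among the derivatives would contradict the first statement of Theorem 4.1.
\end{proof}

\section{Complex space forms}

We recall Calabi's derivation of (2). Suppose that a K\"ahler manifold $S$ of dimension $k$ has holomorphic isometric immersions
$f$ into ${\bf F}(m,a)$ and $g$ into ${\bf F}(n,b)$, with $ab \ne 0$.
Choose coordinates centered at a point of $S$. Since the targets are homogeneous, we may assume that $f(0)=0$ and $g(0)=0$.
The two sides of (2) are potentials for the same metric, so their difference is pluriharmonic.
Neither side has a purely holomorphic or antiholomorphic term in its Taylor series. Hence they are equal.

The next result combines the theorem of Umehara [U1] with Theorem 4.3 of [CDY].

\begin{theorem}[Umehara; Cheng, Di Scala, Yuan] If ${\bf F}(m,a)$ and ${\bf F}(n,b)$ are relatives,
then either $a=b=0$, or $ab>0$ and $a/b$ is rational.
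\end{theorem}

\begin{proposition} Let $S$, $f$, and $g$ be as above. Suppose that $a/b=p/q$, where $p$ and $q$ are relatively prime positive integers.
Near $0$ there is a nondegenerate Hermitian kernel $K$ of finite rank, with $K(z,0)=1$, such that
$$ K(z,{\overline w})^p = 1 + a \langle f(z), f(w) \rangle, \eqno (12.1) $$
$$ K(z,{\overline w})^q = 1 + b \langle g(z), g(w) \rangle. \eqno (12.2) $$
\end{proposition}

\begin{proof} Define $K$ by (12.1), using the principal root. Polarizing (2) gives (12.2). The rank of $K$ is finite by Proposition 2.1.
Since $\frac{p}{a} \log K(z,{\overline z})$ is a potential for the metric on $S$, we have ${\rm h}(K)=k$.
\end{proof}

Identity (12.1) extends to the variety $X_K$.

\begin{lemma} There is a polynomial mapping $F:X_K \to {\bf C}^m$, with finite fibers, such that $f = F \circ \varphi$ and
$$ (x \cdot y^*)^p = 1 + a \langle F(x), F(y) \rangle \qquad \text{for } x,y \in X_K. \eqno (13) $$
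\end{lemma}

\begin{proof} After a unitary change of coordinates, the nonzero components of $f$ are linearly independent.
They vanish at $0$, so they remain independent when we adjoin the constant $1$.
By (12.1) they lie in the span of the functions $K(\cdot,w)^p$, and hence they are polynomials in $\varphi$. This defines $F$.
Identity (13) holds on $\varphi(U) \times \varphi(U)$, and it extends by Zariski density in each variable in turn.

If $F(x)=F(x')$, then $(x \cdot y)^p = (x' \cdot y)^p$ for all $y \in Y_K$.
Since $Y_K$ is irreducible and spans ${\bf C}^N$, the point $x'$ is $x$ times a $p$-th root of unity.
\end{proof}

\begin{proposition} If $a$ and $b$ are negative, and ${\bf F}(m,a)$ and ${\bf F}(n,b)$ are relatives, then $a=b$.
\end{proposition}

\begin{proof} By Theorem 5.1 we may write $a/b=p/q$ as in Proposition 5.1. If $a \ne b$, we may assume by symmetry that $p \ge 2$.
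Choose an irreducible algebraic curve in $X_K$ through $\varphi(0)$ on which $F$ is not constant, and let $C$ be its normalization.
The function $v = |a| \, ||F||^2$ is subharmonic on $C$. It vanishes somewhere, and it is unbounded because $C$ is affine.

Hence $\{v<1\}$ is a nonempty proper open subset of $C$. It contains a coordinate disc with a boundary point $\zeta$ at which $v=1$.
The Hopf lemma gives $dv(\zeta) \ne 0$. On the other hand, $1-v = (x \cdot x^*)^p$ by (13).
Since $p \ge 2$, this function vanishes to second order at $\zeta$, a contradiction.
\end{proof}

\section{Common submanifolds}

We can now classify the $k$-relatives.

\begin{theorem} Let $k \ge 1$. The space forms ${\bf F}(m,a)$ and ${\bf F}(n,b)$ are $k$-relatives if and only if one of the following holds:
\begin{itemize}
\item $a=b$ and $k \le \min(m,n)$.
\item $a$ and $b$ are positive, $a/b=p/q$ for relatively prime positive integers $p$ and $q$, and
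$$ m + 1 \ge \binom{k+p}{p}, \qquad n + 1 \ge \binom{k+q}{q}. $$
\end{itemize}
In either case the common submanifold can be chosen to have constant holomorphic sectional curvature.
\end{theorem}

\begin{proof} In the first case both spaces contain ${\bf F}(k,a)$ as a totally geodesic submanifold.
In the second case we use the Veronese mappings, as in [C]. For $z \in {\bf C}^k$ write
$$ (1+||z||^2)^p = 1 + \sum_{1 \le |\alpha| \le p} c_\alpha |z^\alpha|^2, $$
where each $c_\alpha$ is positive. The sum has at most $m$ terms. Take the functions $\sqrt{c_\alpha/a} \, z^\alpha$, followed by zeros,
as the components of $f$. Define $g$ in the same way from $q$ and $b$.
Since $p/a=q/b$, equation (2) holds. The induced metric is that of ${\bf F}(k,a/p)$.

Conversely, suppose that the spaces are $k$-relatives. Certainly $k \le \min(m,n)$, so we may assume that $a \ne b$.
By Theorem 5.1 and Proposition 5.2, both numbers are positive and their ratio is rational.
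Let $K$ be the kernel from Proposition 5.1. By (12.1) and (12.2),
$$ {\rm rk}(K^p) \le m+1, \qquad {\rm rk}(K^q) \le n+1. $$
The two inequalities now follow from Theorem 4.2.
\end{proof}

The table lists the least admissible value of $m$ for small $k$ and $p$.
For instance, ${\bf F}(m,2)$ and ${\bf F}(n,3)$ share a surface exactly when $m \ge 5$ and $n \ge 9$.

\begin{center}
\begin{tabular}{c|c c c c}
 & $k=1$ & $k=2$ & $k=3$ & $k=4$ \\ \hline
$p=1$ & 1 & 2 & 3 & 4 \\
$p=2$ & 2 & 5 & 9 & 14 \\
$p=3$ & 3 & 9 & 19 & 34 \\
$p=4$ & 4 & 14 & 34 & 69
\end{tabular}
\end{center}

\medskip

Example 2.1 shows that there are other common submanifolds when the dimensions are large.
At the values in the table there are none.

\begin{theorem} In the second case of Theorem 6.1, suppose that $m+1 = \binom{k+p}{p}$.
Then, for every $n$, each common submanifold of dimension $k$ is locally holomorphically isometric to ${\bf F}(k,a/p)$.
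Locally its two immersions are the Veronese mappings of degrees $p$ and $q$, up to isometries of the targets.
\end{theorem}

\begin{proof} Let $K$ be as in Proposition 5.1, and put $k' = \dim X_K$. Then $k' \ge k$.
The mapping $F$ of Lemma 5.1 has finite fibers, and hence it is an immersion at a general point $x$.
Since $a>0$, identity (13) shows that the Hessian of $\log (x \cdot y)$ on $X_K \times Y_K$ has rank $k'$ at $(x,x^*)$.
Apply Theorem 4.1 to smooth affine open subsets of $X_K$ and $Y_K$. We get
$$ \binom{k'+p}{p} \le {\rm rk}(K^p) \le m+1 = \binom{k+p}{p}. $$
Thus $k'=k$ and equality holds throughout. Hence ${\rm rk}(K)=k+1$.

Since $K$ is Hermitian and $K(z,0)=1$, we can write $K(z,{\overline z}) = 1 + \sum_{i=1}^k \pm |h_i(z)|^2$ with $h(0)=0$.
The metric is positive definite at $0$. Therefore all signs are positive and the $h_i$ are local coordinates.
In these coordinates (12.1) and (12.2) say that $||f||^2$ and $||g||^2$ equal the squared norms of the Veronese mappings.
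Two holomorphic mappings into the same space with equal squared norms differ by a unitary map [C].
\end{proof}

The proofs of Proposition 5.1 and Theorem 4.2 do not use positivity of the inner products.
Hence (3) is also necessary when the targets are indefinite projective spaces, of any signatures, whose curvatures have the ratio $p/q$,
provided that the metric on the common submanifold is nondegenerate.

Our last result concerns Einstein submanifolds of projective space. Hulin [Hu] proved that their Einstein constants are rational.
Theorem 6.1 bounds the denominator.

\begin{corollary} Let $S \subset {\bf P}^m$ be a connected complex submanifold of dimension $k$, not necessarily closed.
Let $\omega$ be the restriction of $i \partial {\overline \partial} \log (1+||z||^2)$, and suppose that ${\rm Ric}(\omega) = \lambda \omega$.
Then $\lambda$ is rational, and its denominator $p$ satisfies $\binom{k+p}{p} \le m+1$.
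In particular $\lambda$ is an integer when $m < k(k+3)/2$.
\end{corollary}

\begin{proof} Let $\sigma = (1,f)$ be a local lift of $S$ to ${\bf C}^{m+1}$. Computing a Gram determinant gives
$$ ||\sigma \wedge \partial_1 \sigma \wedge \dots \wedge \partial_k \sigma||^2
= ||\sigma||^{2(k+1)} \det \left( \partial_i {\overline \partial}_j \log ||\sigma||^2 \right). $$
Thus the Gauss map, followed by the Pl\"ucker embedding, pulls the Fubini--Study form back to $(k+1-\lambda)\omega$.
If $\lambda = k+1$, then $p=1$ and the inequality is clear.

Otherwise $b=k+1-\lambda$ is positive, and $S$ is a common submanifold of ${\bf F}(m,1)$ and some ${\bf F}(n,b)$.
By Theorem 6.1 we have $b=q/p$ in lowest terms, with $\binom{k+p}{p} \le m+1$. The numbers $b$ and $\lambda$ have the same denominator.
\end{proof}

The Veronese submanifold of degree $p$ has $\lambda = (k+1)/p$. It attains the bound whenever $p$ is relatively prime to $k+1$.

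\section{Bibliography}

[B] Bernstein, I. N., The analytic continuation of generalized functions with respect to a parameter,
{\it Funct. Anal. Appl.} 6 (1972), 273-285.
\medskip

[Bj] Bj\"ork, J.-E., Rings of Differential Operators, North-Holland, Amsterdam, 1979.
\medskip

[C] Calabi, E., Isometric imbedding of complex manifolds, {\it Ann. of Math.} 58 (1953), 1-23.
\medskip

[CDY] Cheng, X., Di Scala, A. J., and Yuan, Y., K\"ahler submanifolds and the Umehara algebra,
{\it Internat. J. Math.} 28 (2017); arXiv:1601.05907.
\medskip

[DV] D'Angelo, J. and Varolin, D., Positivity conditions for Hermitian symmetric functions,
{\it Asian J. Math.} 8 (2004), 215-231.
\medskip

[DiL] Di Scala, A. J. and Loi, A., K\"ahler manifolds and their relatives,
{\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 9 (2010), 495-501.
\medskip

[DP] Dimca, A. and Papadima, S., Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements,
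{\it Ann. of Math.} 158 (2003), 473-507.
\medskip

[FJM] Flavi, C., Jelisiejew, J., and Micha{\l}ek, M., Symmetric powers: structure, smoothability, and applications, preprint, 2024.
\medskip

[G] Ginsburg, V., Characteristic varieties and vanishing cycles, {\it Invent. Math.} 84 (1986), 327-402.
\medskip

[HY] Huang, X. and Yuan, Y., Submanifolds of Hermitian symmetric spaces, arXiv:1410.3556.
\medskip

[Hu] Hulin, D., Sous-vari\'et\'es complexes d'Einstein de l'espace projectif,
{\it Bull. Soc. Math. France} 124 (1996), 277-298.
\medskip

[K] Kashiwara, M., $B$-functions and holonomic systems. Rationality of roots of $B$-functions,
{\it Invent. Math.} 38 (1976), 33-53.
\medskip

[LZ] Loi, A. and Zedda, M., K\"ahler Immersions of K\"ahler Manifolds into Complex Space Forms,
Lecture Notes of the Unione Matematica Italiana 23, Springer, 2018.
\medskip

[Mo] Mossa, R., A bounded homogeneous domain and a projective manifold are not relatives, arXiv:1210.1352.
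\medskip

[U1] Umehara, M., Kaehler submanifolds of complex space forms, {\it Tokyo J. Math.} 10 (1987), 203-214.
\medskip

[U2] Umehara, M., Diastases and real analytic functions on complex manifolds,
{\it J. Math. Soc. Japan} 40 (1988), 519-539.
\medskip

[ZJ] Zhang, X. and Ji, D., Umehara algebra and complex submanifolds of indefinite complex space forms, arXiv:2211.01196.

\end{document}
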